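\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Cb}{\bar{\C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Connectedness of spectral loci]{A short proof of the connectedness of spectral loci for complex polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Gabrielov proved that the eigenvalues of a Schr\"odinger operator with a polynomial potential of degree $d\ge3$ are analytic continuations of one another. They also found the connected components of the spectral locus for any number of boundary conditions. We give a short proof of these results. A point of the locus is described by non-crossing diagonals of a $(d+2)$-gon, a Dehn twist slides one end of one chord, and the diagonals are then removed or collected one at a time.
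\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the way in which the eigenvalues of a Schr\"odinger operator are permuted when its polynomial potential varies in the complex domain. The equation is
\begin{equation}\label{eq:main}
-y''+P_\alpha(z)y=\lambda y,\qquad P_\alpha(z)=z^d+\alpha_{d-1}z^{d-1}+\dots+\alpha_1z,
\end{equation}
with $d\ge2$ and $(\alpha,\lambda)\in\C^d$. Put $n=d+2$. The \emph{Stokes sectors} are
\[
S_j=\{z\neq0:\ |\arg z-2\pi j/n|<\pi/n\},\qquad j\in\Z/n.
\]
A solution $y\ne0$ is \emph{subdominant} in $S_j$ if it tends to zero along the rays of $S_j$. Fix a set $J\subset\Z/n$ of $k\ge1$ indices, no two of them adjacent, and let $I$ be its complement. The \emph{spectral locus} $\Sigma$ is the set of $(\alpha,\lambda)$ for which \eqref{eq:main} has a solution satisfying
\begin{equation}\label{eq:bc}
y\text{ is subdominant in }S_j\text{ for all }j\in J.
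\end{equation}
When $k=2$ and $(\alpha,\lambda)\in\Sigma$, one calls $\lambda$ an \emph{eigenvalue}.

We prove the three main theorems of \cite{AG}.

\begin{theorem}\label{thm:one}
Let $d\ge3$ and $k=2$. Any two eigenvalues of \eqref{eq:main}, \eqref{eq:bc} are joined by an analytic continuation with respect to $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:two}
If $k<n/2$, then $\Sigma$ is connected.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $k=n/2$ and $J=\{0,2,\dots,n-2\}$. Every solution of \eqref{eq:main}, \eqref{eq:bc} has finitely many zeros. For each $N\ge0$, the part $\Sigma_N$ of $\Sigma$ on which there are $N$ zeros is non-empty and is a connected component of $\Sigma$. In particular, $\Sigma$ is disconnected.
\end{theorem}

The condition $d\ge3$ in Theorem~\ref{thm:one}, tacit in \cite{AG}, is necessary. For $d=2$ and $J=\{0,2\}$ the eigenvalues are the polynomials $2N+1-\alpha_1^2/4$, and this case belongs to Theorem~\ref{thm:three}.

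\subsection{Earlier results}
Bender and Wu \cite{BW} predicted that the eigenvalues of the even quartic oscillator form two analytic functions, one for each parity. Eremenko and Gabrielov proved this in \cite{EG} and treated other one-parameter families in \cite{EG2}. Their method is to move the asymptotic values of a ratio of two solutions and to follow the resulting action of the braid group on planar graphs. Alexandersson and Gabrielov \cite{AG} carried this out in all degrees. They point out a result similar to Theorem~\ref{thm:two} in the thesis of Habsch \cite{H}, which I have not seen.

\subsection{What is borrowed and what is simplified}
The general strategy is that of \cite{EG,AG}, and Lemma~\ref{lem:deform} is essentially Proposition~3 of \cite{EG}. Our diagrams are planar duals of the trees used in those papers, which go back to Nevanlinna \cite{N}, and our slide is dual to the move $A_j^2$ of \cite{AG}. A dual polygon is mentioned in \cite{AG} as a means of counting trees. Polygons with weighted diagonals and sides of infinite weight also occur in the grafting theorem of Gupta and Mj \cite{GM}.

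The simplification comes from working with chords throughout.
\begin{itemize}
\item The diagram is read directly from the function by an orientation argument. This replaces the cell decompositions, the tree lemma and the labelling rules.
\item One product of two permutations gives the braid action. In \cite{AG} it is found from figures, separately for three kinds of junction.
\item Sliding a diagonal of least length replaces the reduction to ivy form and the subsequent exchange and conversion lemmas for these junctions.
\end{itemize}
We use no statement of \cite{AG}, and we do not need Nevanlinna's theorem on the existence of a function with a prescribed graph. Apart from textbook function theory, the only input is Lemma~\ref{lem:classical}.

\section{Preliminaries}

Let $\F$ be the set of ratios $f=y_1/y_2$ of linearly independent solutions of \eqref{eq:main}, for all $(\alpha,\lambda)$. These are the meromorphic functions whose Schwarzian derivative $f'''/f'-\frac32(f''/f')^2$ has the form $-2(P_\alpha-\lambda)$. We say that $f$ lies \emph{over} $(\alpha,\lambda)$. The Schwarzian and the $2$-jet at the origin identify $\F$ with $\C^d\times\mathrm{PSL}_2(\C)$.

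Parts (I)--(III) of the next lemma are classical; see \cite{S,N} and the summary in \cite[Section~2]{EG}. Part (IV) is Bakken's local theorem \cite[Theorem~7.2]{B}, stated before passing to the quotient by M\"obius transformations.

\begin{lemma}\label{lem:classical}
\leavevmode
\begin{enumerate}[(I)]
\item For each $j$ there is a solution subdominant in $S_j$, unique up to a factor. It satisfies $y'/y\sim\pm z^{d/2}$ uniformly in closed subsectors of $|\arg z-2\pi j/n|<3\pi/n$, with the branch that gives decay in $S_j$. For $k=2$ and fixed $\alpha$, the eigenvalues form a discrete set.
\item Every $f=y_1/y_2\in\F$ is locally injective, transcendental and of finite order. It has a limit $w_j=w_j(f)\in\Cb$ at infinity, uniformly in closed subsectors of $S_j$. This \emph{asymptotic value} is $\infty$ if and only if $y_2$ is subdominant in $S_j$.
\item The map $f$ is a covering over the complement of its asymptotic values. If $B$ is a small disc about an asymptotic value $w$, each component of $f^{-1}(B)$ is either mapped homeomorphically onto $B$, or is a universal covering of $B\setminus\{w\}$. Components of the second kind are called \emph{tracts}. There are exactly $n$ tracts $U_j$ in all, and $U_j$ lies over $w_j$ and contains the far part of every ray of $S_j$. Likewise, any function whose Schwarzian is a polynomial of degree $e\ge0$ has $e+2$ tracts.
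\item The map $(w_0,\dots,w_{n-1}):\F\to\Cb^{\,n}$ is a holomorphic submersion.
\end{enumerate}
\end{lemma}

By (II), a function $f$ lies over $\Sigma$ if and only if the values $w_j(f)$, $j\in J$, coincide.

\subsection{Moving the asymptotic values}

\begin{lemma}\label{lem:deform}
Let $f$ lie over $\Sigma$, and let $\psi$ be a diffeomorphism of $\Cb$ smoothly isotopic to the identity. Then there are $g\in\F$ over the same component of $\Sigma$ and a homeomorphism $\phi$ of $\C$ such that $g\circ\phi=\psi\circ f$ and $w_j(g)=\psi(w_j(f))$ for all $j$.
\end{lemma}

\begin{proof}
Let $\psi_t$, $0\le t\le1$, be the isotopy. The measurable Riemann mapping theorem \cite[Chapter~V]{Ah} gives a continuous family of quasiconformal homeomorphisms $\phi_t$ of $\C$, with $\phi_0=\mathrm{id}$, such that $f_t=\psi_t\circ f\circ\phi_t^{-1}$ is meromorphic. Each $f_t$ is locally injective and has $n$ tracts. It has finite order, because $f$ does and $|\phi_t^{-1}(z)|\le|z|^C$ for large $z$. So its Schwarzian is entire, and is a polynomial by the lemma on the logarithmic derivative. By (III) the degree is $d$.

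After rescaling $z$ by a factor continuous in $t$ and equal to $1$ at $t=0$, the functions $f_t$ form a path in $\F$. The point $\psi_t^{-1}(w_j(f_t))$ is continuous in $t$ and is one of the finitely many asymptotic values of $f$. Hence it is constant. Thus the path stays over $\Sigma$, and we take $g=f_1$.
\end{proof}

\subsection{The standard position}
Call $f\in\F$ \emph{standard} if
\[
w_j(f)=e^{2\pi ij/n}\quad(j\in I),\qquad w_j(f)=\infty\quad(j\in J).
\]
The poles of a standard function are the zeros of the solution that satisfies \eqref{eq:bc}.

\begin{lemma}\label{lem:standard}
The locus $\Sigma$ is a complex submanifold of $\C^d$ of codimension $k-1$. There is a standard function over each of its components.
\end{lemma}

\begin{proof}
Let $Y\subset\Cb^{\,n}$ be the submanifold on which the coordinates indexed by $J$ coincide. Its preimage under the submersion in (IV) is $\Sigma\times\mathrm{PSL}_2(\C)$. This gives the first claim, and shows that the map $\Sigma\times\mathrm{PSL}_2(\C)\to Y$ is open. So over each component there is a function whose asymptotic values have no coincidences except the prescribed ones. An isotopy of the sphere takes these values to the standard ones, and Lemma~\ref{lem:deform} applies.
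\end{proof}

For $j\in I$, let $\gamma_j$ be the loop that goes radially from $0$ towards $e^{2\pi ij/n}$, circles this point clockwise, and returns. The \emph{monodromy} of a standard function $f$ is the family of permutations of $f^{-1}(0)$ obtained by lifting the loops $\gamma_j$.

\subsection{From functions to diagrams}
Label the vertices of a convex $n$-gon counterclockwise by $\Z/n$.

\begin{definition}
A \emph{diagram} is a family of arcs in the polygon, called \emph{chords}, which are disjoint except at their ends. Each chord joins two different vertices, at least one of them in $I$. Only finitely many chords join non-adjacent vertices; these are the \emph{diagonals}, and they may be repeated. Each pair of adjacent vertices is joined by an infinite sequence of \emph{side chords}, converging to the side between them.
\end{definition}

We identify diagrams that have the same diagonals with the same multiplicities. The chords cut the open polygon into \emph{regions}. The regions with a corner at $j$ form a two-sided infinite sequence, the \emph{fan} at $j$, which we order from the side $(j-1,j)$ to the side $(j,j+1)$. Let $\sigma_j$ be the permutation that sends each region of this fan to the next one and fixes all other regions.

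A standard function $f$ \emph{has the diagram} $D$ if some bijection between $f^{-1}(0)$ and the regions of $D$ turns the monodromy of $f$ into $(\sigma_j)_{j\in I}$.

\begin{lemma}\label{lem:diagram}
Every standard function $f$ has a diagram in which the chords with both ends in $I$ correspond bijectively to the poles of $f$.
\end{lemma}

\begin{proof}
Slit the $w$-plane along the rays $L_j=\{tw_j:t\ge1\}$, $j\in I$. What remains is simply connected and contains no asymptotic value. So each component of its preimage, called a \emph{sheet}, is mapped onto it homeomorphically and contains one zero of $f$.

A lift of the open ray $L_j\setminus\{w_j\}$ starts either at a point where $f=w_j$, or at infinity in $U_j$. In the first case it has the same sheet on both sides. In the second case we call it a \emph{cut}. The cuts divide $U_j$ into a two-sided infinite sequence of pieces. These lie in different sheets, since $f$ is injective on each sheet. In particular, a cut has different sheets on its two sides.

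The loop $\gamma_j$ moves each of these sheets to the next one and fixes all other sheets. Its lifts run along $\partial U_j$ with $U_j$ on their right, so the motion is directed from $U_{j-1}$ towards $U_{j+1}$.

A cut ends either at infinity in a tract $U_s$ with $s\in J$, or at a pole. One lift of each slit ends at a given pole, and we claim that \emph{exactly two of these lifts are cuts}.
\begin{itemize}
\item If none were, one sheet would surround the pole and be fixed by every $\gamma_j$. This is impossible for a connected covering of infinite degree.
\item If only one were, it would have the same sheet on both sides.
\item Suppose that three were. The slits leave $w=\infty$ in the clockwise order of their indices, so the three cuts leave the pole in clockwise order. But they are disjoint and go to infinity in the corresponding tracts, which are in counterclockwise order. This is a contradiction.
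\end{itemize}

Thus the cuts and the poles form a locally finite family of disjoint, properly embedded lines. A line either passes through one pole and joins two different tracts with indices in $I$, or passes through no pole and joins a tract with index in $I$ to one with index in $J$. Each component of the complement of the lines consists of one sheet with its remaining slits filled in.

In every tract $U_j$ take a curve $\rho_j$ going to infinity, obtained by lifting a radius that avoids the slits. Join the initial points of these curves by a compact tree. Only finitely many lines meet the tree. Any other line stays between two consecutive curves $\rho_j$ and $\rho_{j+1}$, and so it joins $U_j$ to $U_{j+1}$. For $j\in I$ there are infinitely many cuts in $U_j$ on each side of $\rho_j$. Hence every two adjacent tracts are joined by infinitely many lines, and only finitely many lines join non-adjacent tracts.

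The pattern in which disjoint lines divide the plane is determined by the cyclic order of their ends. So, with $U_j$ in the role of the vertex $j$, the lines are the chords of a diagram. Its regions correspond to the sheets, and $\gamma_j$ acts on them as $\sigma_j$.
\end{proof}

\begin{lemma}\label{lem:unique}
Standard functions $f$ and $g$ with the same diagram lie over the same component of $\Sigma$.
\end{lemma}

\begin{proof}
The loops $\gamma_j$ generate the fundamental group of the complement of the asymptotic values, so the two coverings are isomorphic. Hence $f=g\circ h$, where $h$ is holomorphic and injective outside a discrete subset of $\C$. Such an $h$ is a M\"obius transformation. It fixes $\infty$, the only essential singularity of $f$ and of $g$, so $h(z)=cz+b$. Comparing Schwarzians gives $c^n=1$. A finite asymptotic value occurs in just one sector, the same for $f$ and $g$, so $c=1$. Now $g(z+tb)$, $0\le t\le1$, is a path of standard functions from $g$ to $f$.
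\end{proof}

\section{Actions on diagrams}

\subsection{Definition of a slide}
Let $a\in I$, and let $b$ be the next vertex of $I$ counterclockwise, so that $b$ is $a+1$ or $a+2$. Let $\beta$ be the closed boundary arc from $a$ to $b$. If $b=a+2$, assume that no diagonal ends at $a+1$.

The chords with exactly one end on $\beta$ form a two-sided infinite sequence, in which those ending at $a$ precede those ending at $b$. Let $v_i$, $i\in\Z$, be the regions between consecutive terms, with $v_0$ between the last chord at $a$ and the first chord at $b$. Call a region \emph{outer} if all its corners are on $\beta$. The fans at $a$ and at $b$ are
\begin{equation}\label{eq:fans}
(\dots,v_{-2},v_{-1},v_0,\ \text{outer regions}),\qquad
(\text{outer regions},\ v_0,v_1,v_2,\dots).
\end{equation}

\begin{definition}
A \emph{slide} along $\beta$ moves the end of the last chord at $a$ through $v_0$ to $b$, or the end of the first chord at $b$ through $v_0$ to $a$.
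\end{definition}

The result is again a diagram. If the moved chord becomes a side chord, it is absorbed in the infinite sequence at that side.

After the slide, the region common to the two displayed parts of \eqref{eq:fans} is $v_\varepsilon$ instead of $v_0$. Here $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second. The fans at the other vertices of $I$ are unchanged. Let $\theta$ be the permutation that sends $v_i$ to $v_{i+1}$ and fixes all other regions. Then the slide is given by
\begin{equation}\label{eq:slide}
\sigma_a\mapsto\theta^{\varepsilon}\sigma_a\theta^{-\varepsilon},\qquad
\sigma_b\mapsto\theta^{\varepsilon}\sigma_b\theta^{-\varepsilon},\qquad
\sigma_j\mapsto\sigma_j\quad(j\in I\setminus\{a,b\}).
\end{equation}

\subsection{Slides are Dehn twists}

\begin{theorem}\label{thm:slide}
Let the standard function $f$ have the diagram $D$, and let $D'$ be obtained from $D$ by a slide. Then some standard function over the same component of $\Sigma$ has the diagram $D'$.
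\end{theorem}

\begin{proof}
Let $\gamma$ be a Jordan curve closely surrounding the counterclockwise arc of the unit circle from $w_a$ to $w_b$. Traversed clockwise and based at $0$, it is homotopic to $\gamma_b$ followed by $\gamma_a$. So its monodromy is $\tau=\sigma_a\circ\sigma_b$.

Apply Lemma~\ref{lem:deform} to a Dehn twist about $\gamma$. The twist fixes $0$ and all the $w_j$, so we obtain a standard function $g$ over the same component. The twist conjugates the loops $\gamma_a$ and $\gamma_b$ by $\gamma^{\pm1}$ and leaves the other loops alone. For a suitable direction of twisting, the monodromy of $g$ is therefore
\begin{equation}\label{eq:twist}
\tau^{\varepsilon}\sigma_a\tau^{-\varepsilon},\qquad
\tau^{\varepsilon}\sigma_b\tau^{-\varepsilon},\qquad
\sigma_j\quad(j\in I\setminus\{a,b\}).
\end{equation}

By \eqref{eq:fans}, $\tau(v_i)=v_{i+1}$ for all $i$, and $\tau$ fixes every other region that is not outer. Hence $\theta^{\varepsilon}\tau^{-\varepsilon}$ moves only outer regions. It commutes with $\sigma_j$ for $j\in I\setminus\{a,b\}$, because the fan at such a vertex contains no outer region. So conjugation by $\theta^{\varepsilon}\tau^{-\varepsilon}$ turns \eqref{eq:twist} into the permutations in \eqref{eq:slide}.
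\end{proof}

\subsection{The contraction theorem}
A diagonal is \emph{long} if there is a vertex of $I$ strictly on each side of it, and \emph{short} otherwise. No two vertices of $J$ are adjacent, so the short diagonals are those that join $s-1$ to $s+1$ with $s\in J$. In particular, every diagonal with an end in $J$ is long.

\begin{lemma}\label{lem:free}
Let $ac$ be a diagonal with $a\in I$. Suppose that one of the two open boundary arcs between $a$ and $c$ contains a vertex of $I$ but no end of a long diagonal. Let $b$ be the first vertex of $I$ on this arc, starting from $a$. Then a slide turns one copy of $ac$ into $bc$.
\end{lemma}

\begin{proof}
A vertex between $a$ and $b$ belongs to $J$, so no diagonal ends there. A chord from $a$ to a vertex strictly between $b$ and $c$ would have $b$ on one side and at least two vertices on the other. It would thus be a long diagonal, and there is no such chord. Hence the chord that slides from $a$ to $b$ is a copy of $ac$.
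\end{proof}

\begin{theorem}\label{thm:contract}
If $k<n/2$, every diagram can be reduced by slides to the diagram without diagonals. If $J=\{0,2,\dots,n-2\}$, a diagram in which $N$ chords have both ends in $I$ can be reduced to the diagram whose diagonals are $N$ copies of $(1,3)$.
\end{theorem}

\begin{proof}
The \emph{length} of a diagonal is the number of sides in the shorter boundary arc that it cuts off. If there are long diagonals, take one of least length. No long diagonal ends inside its shorter arc, since diagonals do not cross. One of its ends is in $I$, so Lemma~\ref{lem:free} shortens it. The total length of the diagonals decreases, and after finitely many steps all diagonals are short.

If $I$ has only two vertices, then $n=4$, $k=2$, and we are done. Otherwise let $a,b,c$ be consecutive vertices of $I$, with $ab$ a short diagonal. Lemma~\ref{lem:free} gives the slides
\[
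ab\longrightarrow ac\longrightarrow bc,
\]
where we stop if the chord becomes a side chord. So any short diagonal can be carried round the polygon while the others stay in place.

If $k<n/2$, two vertices of $I$ are adjacent. Carry each diagonal towards them until it becomes a side chord. If $J=\{0,2,\dots,n-2\}$, no side has both ends in $I$, and we carry each diagonal to $(1,3)$. There are $N$ of them, because a slide moves an end from $I$ to $I$.
\end{proof}

\begin{remark}
For the cubic potential with $J=\{0,2\}$, the long diagonals are $03$ and $24$, and the short ones are $13$ and $14$. The whole reduction consists of the slides $03\to04$, $24\to23$ and $13\to14\to34$.
\end{remark}

\section{Irreducibility and connectivity of the spectral locus}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:standard} and~\ref{lem:diagram}, over each component of $\Sigma$ there is a standard function with some diagram. By Theorems~\ref{thm:slide} and~\ref{thm:contract}, there is one whose diagram has no diagonals. By Lemma~\ref{lem:unique}, all components coincide.
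\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Here $k=2<n/2$, so $\Sigma$ is a connected complex manifold of dimension $d-1$, and in particular is irreducible. The projection $\Sigma\to\C^{d-1}$, $(\alpha,\lambda)\mapsto\alpha$, has discrete fibres by Lemma~\ref{lem:classical}(I). Its critical points therefore form a proper analytic subset of $\Sigma$. Any two points of $\Sigma$ can be joined by a path that avoids this subset, except possibly at its ends. Along such a path $\lambda$ is locally a holomorphic function of $\alpha$, which gives the required continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Now $n=2k$ and $d=2k-2$. Let $y$ satisfy \eqref{eq:bc}, and put $u=y'/y$. The sectors of Lemma~\ref{lem:classical}(I) with even $j$ cover all directions, so $u\sim-z^{k-1}$ as $z\to\infty$. Hence $y$ has a finite number $N$ of zeros, and $u=p(z)+N/z+O(z^{-2})$ with a polynomial $p$. Since $P_\alpha-\lambda=u^2+u'$, the branch of the square root asymptotic to $-z^{k-1}$ satisfies
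\[
\sqrt{P_\alpha-\lambda}=u+\frac{u'}{2u}+O(z^{-2})=p(z)+\frac{N+(k-1)/2}{z}+O(z^{-2}).
\]
So $N$ is continuous on $\Sigma$, and each $\Sigma_N$ is a union of components.

Over each component of $\Sigma_N$ there is a standard function, and it has $N$ poles. By Lemma~\ref{lem:diagram} and Theorems~\ref{thm:slide} and~\ref{thm:contract}, over that component there is also a standard function whose diagonals are $N$ copies of $(1,3)$. By Lemma~\ref{lem:unique}, $\Sigma_N$ is connected.

It remains to find a point of $\Sigma_N$. We use the electrostatic argument of Stieltjes (compare \cite[Section~6.7]{Sz}). Put $q(z)=-z^2/2-\delta z^k$ and $y=e^{q}\prod_{i=1}^N(z-z_i)$, with distinct $z_i$. Then $y''/y$ is a polynomial if and only if
\[
q'(z_i)+\sum_{l\ne i}\frac1{z_i-z_l}=0,\qquad i=1,\dots,N.
\]
These are the equations for a critical point of $\sum_i q(z_i)+\sum_{i<l}\log(z_l-z_i)$. For $\delta=0$ this function has a maximum on the real domain $z_1<\dots<z_N$, with negative definite Hessian. By the implicit function theorem the critical point persists for small $\delta>0$. Rescale $z$ by a positive factor so that the leading term of $q$ is $-z^k/k$. Then $y''/y$ is monic of degree $d$, and $y$ has $N$ zeros and is subdominant in $S_0,S_2,\dots,S_{n-2}$.
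\end{proof}

\begin{thebibliography}{EG2}

\bibitem[Ah]{Ah} L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., Providence, 2006.

\bibitem[AG]{AG} P.~Alexandersson and A.~Gabrielov, \emph{On eigenvalues of the Schr\"odinger operator with a complex-valued polynomial potential}, Comput. Methods Funct. Theory \textbf{12} (2012), 119--144; arXiv:1011.5833.

\bibitem[Ba]{B} I.~Bakken, \emph{A multiparameter eigenvalue problem in the complex plane}, Amer. J. Math. \textbf{99} (1977), 1015--1044.

\bibitem[BW]{BW} C.~M. Bender and T.~T. Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem[EG1]{EG} A.~Eremenko and A.~Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. \textbf{287} (2009), 431--457; arXiv:0802.1461.

\bibitem[EG2]{EG2} A.~Eremenko and A.~Gabrielov, \emph{Irreducibility of some spectral determinants}, arXiv:0904.1714.

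\bibitem[GM]{GM} S.~Gupta and M.~Mj, \emph{Meromorphic projective structures, grafting and the monodromy map}, Adv. Math. \textbf{383} (2021); arXiv:1904.03804.

\bibitem[Ha]{H} H.~Habsch, \emph{Die Theorie der Grundkurven und das \"Aquivalenzproblem bei der Darstellung Riemannscher Fl\"achen}, Mitt. Math. Sem. Univ. Giessen \textbf{42} (1952).

\bibitem[Ne]{N} R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. \textbf{58} (1932), 295--373.

\bibitem[Si]{S} Y.~Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, Amsterdam, 1975.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
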